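\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{Prob}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}

\title{\textbf{On the Dimension of Linear Balancing Sets}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For even $n$, a binary linear code of length $n$ is a balancing set if
each of its cosets has a word of Hamming weight $n/2$. The smallest
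dimension of such a code is known to lie between $\log_2 n$ and
$\lceil\frac32\log_2 n\rceil$. Both bounds are improved here. It is shown
that for all large even $n$ there is a linear balancing set of dimension
at most $\frac32\log_2 n-(\log_2 n)^{1/6}$. It is also shown that the
dimension must be at least $1.17\log_2 n$, so that linear balancing sets
are polynomially larger than the best nonlinear ones. For randomly chosen
codes, the constant $1.17$ can be raised to $1.29$.
\end{abstract}

\section{Introduction}

Throughout, $\F=\mathrm{GF}(2)$, the length $n$ is even, and $\log$ is
taken to base $2$. The \emph{disparity} of a binary word $y$ is
\[
D(y)=\sum_i(-1)^{y_i},
\]
and $y$ is \emph{balanced} when $D(y)=0$. We call $\cC\subseteq\F^n$ a
\emph{balancing set} if every translate $y+\cC$ contains a balanced word.
Knuth~\cite{Knuth} found a balancing set with $n$ words, and Alon
\emph{et al.}~\cite{ABCO} proved that no smaller one exists.

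In order to combine balancing with error correction, Mazumdar, Roth, and
Vontobel~\cite{MRV} studied balancing sets that are linear codes. Write
$k^*(n)$ for the smallest dimension of such a code. They showed that
\begin{equation}\label{eq:known}
\lceil\log n\rceil\le k^*(n)\le\lceil\tfrac32\log n\rceil ,
\end{equation}
and their main theorem states that a random subspace is a balancing set
with high probability once its dimension exceeds $\frac32\log n$ by an
amount tending to infinity. The lower bound in~\eqref{eq:known} comes
from~\cite{ABCO} and is attained for $n=12$ and $n=20$. The upper bound
is the one suggested by counting: a codeword balances a fraction
$\Theta(n^{-1/2})$ of all words, so $\Theta(n^{3/2})$ independent
codewords leave fewer than one of the $2^n$ words unbalanced on average.
The cosets of small codes and of random linear codes have since been
studied in more detail (see, for example, Bazzi~\cite{Bazzi} and Doron
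\emph{et al.}~\cite{Doron}), but we know of no earlier improvement of
either side of~\eqref{eq:known}.

We prove that for all sufficiently large even $n$,
\[
1.17\log n\;\le\;k^*(n)\;\le\;\tfrac32\log n-(\log n)^{1/6}.
\]
The upper bound is presented in Section~\ref{sec:upper}. The codes there
are smaller than those of~\cite{MRV} by a factor that outgrows every
power of $\log n$. The lower bound is presented in
Section~\ref{sec:lower}, together with a stronger one for the random
subspaces of~\cite{MRV}. Two of the longer proofs are placed in
appendices. We do not determine the leading constant of $k^*(n)$; our
gain in the upper bound is in the second-order term.

We use the following notation. For $a,x\in\F^k$, let
$\chi_a(x)=(-1)^{a\cdot x}$. For a real vector $z$ indexed by a subset
of $\F^k$, let
\[
f_z=\sum_a z_a\chi_a .
\]
The Euclidean norm is written $\|\cdot\|$, and Parseval's identity reads
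$\E_x f_z(x)^2=\|z\|^2$. For $T\in\R^r$ and $g\in\F^r$ we write
$S(T,g)=\sum_iT_i(-1)^{g_i}$. Random elements of finite sets are uniform
unless stated otherwise, implied constants are absolute, and $n$ is
always sufficiently large.

\section{Existence result}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every sufficiently large even $n$, some linear balancing set in
$\F^n$ has dimension at most $\frac32\log n-(\log n)^{1/6}$.
\end{theorem}

The idea is to repeat most columns of the generator matrix $m$ times.
Only the disparities of a word on the $n/m$ classes of equal columns then
matter, which shrinks the exponent in the counting argument by a factor
of about $m$. The price is that the disparities in a coset can be spread
over a range that is $\sqrt m$ times wider. The difficulty is that the
class disparities are arbitrary integers in $[-m,m]$, and averaging over
translates, as in~\cite{MRV}, randomizes only their signs.
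Lemma~\ref{lem:gadget} deals with their magnitudes.

In this section we put
\[
\ell=\lceil(\log n)^{1/6}\rceil,\qquad \rho=2^\ell,\qquad
\Lambda=\rho\log^5n .
\]
We state five lemmas, deduce the theorem from them, and then prove them.
The first is the doubling argument of Goblick~\cite{Goblick} (see
also~\cite{DP,MRV}). Its second part uses the exponential potential of
Guruswami \emph{et al.}~\cite{GHSZ}.

\begin{lemma}\label{lem:double}
Let $U\subseteq\F^d$ have density at most $\delta$, and let $j\ge0$ be
an integer.

\textup{(i)} There is a linear map $L:\F^j\to\F^d$ for which
$\{y: y+L(\F^j)\subseteq U\}$ has density at most $\delta^{2^j}$.

\textup{(ii)} For each $t>0$ there is a linear map $L:\F^j\to\F^d$ such
that for every $y\in\F^d$,
\[
|\{x: y+L(x)\in U\}|\le(d+\ee^t\delta2^j)/t .
\]
\end{lemma}

The next two lemmas provide codes that cancel a given disparity, first
roughly and then up to parity.

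\begin{lemma}\label{lem:hadamard}
Let $M\le\sqrt d$, with $M$ and $d$ powers of $2$. Let
$H:\F^{\log M}\to\F^d$ be a linear map whose coordinates list each linear
form $d/M$ times. Let $\cF$ be a finite family of functions
$b:\F^{\log M}\to\R$, each satisfying $|b(u)|\le\sqrt d$ at $\alpha M$ or
more points. Then all words $y\in\F^d$, except for a fraction at most
\[
\ee^{-M/2}+|\cF|\exp\bigl(-\alpha M^2/(10\sqrt d)\bigr),
\]
have the following property: for each $b\in\cF$ there is a $u$ with
$|D(y+H(u))+b(u)|\le4M$.
\end{lemma}

\begin{lemma}\label{lem:ladder}
Let $\lambda\le n$ be a power of $2$. There is a linear code $\cE$ of
length $O(\lambda^2)$ and dimension at most
$\log\lambda+O((\log\log n)^2)$ such that all words $y$, except for a
fraction at most $1/n$, have the following property: for each integer $b$
with $|b|\le\lambda$ there is a $c\in\cE$ with $|D(y+c)+b|\le1$.
\end{lemma}

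The last two lemmas serve the repeated columns.

\begin{lemma}\label{lem:flat}
Let $\sqrt n\le2^j\le n$. There is a set $A\subseteq\F^j$ of size
$2^j/\rho$ such that for every $z\in\R^A$,
\[
2^{-j}\sum_{x:\,f_z(x)^2>\Lambda\|z\|^2}f_z(x)^2\le3\|z\|^2/\rho .
\]
\end{lemma}

\begin{lemma}\label{lem:gadget}
There is a linear code $\cG$ of length $r$, where
$\rho\le r\le2^{O(\ell\log\ell)}$, and of dimension
$O(\ell^{11/2}\log\ell)$, with the following properties. The coordinates
of a random $g\in\cG$ are uniform and pairwise independent. Moreover,
suppose that $T=T'+T''\in\R^r$, where $T'\ne0$ and $T''$ have disjoint
supports and
\begin{equation}\label{eq:spread}
\|T'\|_\infty^2\le\rho^{14}\|T'\|^2/r,\qquad
\|T''\|^2\le\rho^{-1/2}\|T'\|^2 .
\end{equation}
Then for every $K$ with $1\le K\le\rho^7$,
\[
\Prob\bigl\{|S(T,g)|\le\|T'\|/K\bigr\}\ge\frac1{20K}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
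\emph{The parameters.}
Take $\cG$ and $r$ from Lemma~\ref{lem:gadget}, and set
\[
m=\rho^6,\qquad K=m\sqrt\Lambda,\qquad t=r\log^6n .
\]
These numbers are $n^{o(1)}$, and $16K^2\le\rho^{14}$. Let $d_0$, $d$,
and $M$ be, in turn, the smallest powers of $2$ such that
\[
d_0\ge n/(mr),\qquad d\ge rd_0,\qquad M^2\ge600Kt\sqrt d .
\]
Then $d<4n/m$, both $d_0$ and $d$ are $n^{1-o(1)}$, and $M=n^{1/4+o(1)}$.
Define $j$ by $2^j=\rho d_0$, so that $2^j\le d$, and take $A$, of size
$d_0$, from Lemma~\ref{lem:flat}. Since $\dim\cG=o(\log n)$, we may fix a
linear surjection $g:\F^{\log M}\to\cG$.

Let $\cF$ consist of those functions $u\mapsto S(T,g(u))$, with
$T\in\{-n,\dots,n\}^r$, whose absolute value is at most $\sqrt d$ at
$M/(20K)$ or more points. We have $|\cF|\le(2n+1)^r\le\ee^t$. The set
$U_2\subseteq\F^d$ of exceptional words in Lemma~\ref{lem:hadamard}
therefore has density at most $\ee^{-M/2}+\ee^{-2t}\le\ee^{-t}$.

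Take $\cE$ from Lemma~\ref{lem:ladder} with $\lambda=4M$. Let
$n_3\le n^{1/2+o(1)}$ be its length and $U_3$ its set of exceptional
words. By Lemma~\ref{lem:double}(ii), with parameters $t$ and $1$
respectively, there are linear maps $L_2$ and $L_3$ on $\F^j$ such that
for all $y_2\in\F^d$ and $y_3\in\F^{n_3}$,
\begin{equation}\label{eq:few}
\bigl|\{x: y_2+L_2(x)\in U_2\ \text{or}\ y_3+L_3(x)\in U_3\}\bigr|
\le\frac{2d}{t}+n_3+3<\frac{d_0}{2\log^5n}=\frac{2^j}{2\Lambda}.
\end{equation}

\emph{The code.}
Divide the coordinates into three parts, of lengths $n-d-n_3$, $d$, and
$n_3$. Divide the first part further into classes of size at most $m$
(possibly empty), indexed by the pairs $(i,a)\in\{1,\dots,r\}\times A$.
This is possible because $mrd_0\ge n$. To each
$(x,u,c)\in\F^j\times\F^{\log M}\times\cE$ assign the word that equals
\[
\begin{array}{ll}
a\cdot x+g(u)_i&\text{at every coordinate of class $(i,a)$,}\\
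L_2(x)+H(u)&\text{on the second part,}\\
L_3(x)+c&\text{on the third part.}
\end{array}
\]
These words form a linear code $\cC$. Up to factors
$2^{O((\log\log n)^2)}$, its size is at most
\[
\rho d_0M^2\approx\rho Kd^{3/2}\approx\rho^{15/2}(n/\rho^6)^{3/2}
=n^{3/2}\rho^{-3/2}.
\]
Hence $\dim\cC\le\frac32\log n-\frac32\ell+O((\log\log n)^2)
\le\frac32\log n-\ell$.

\emph{Balancing a word.}
Let $y=(y_1\,|\,y_2\,|\,y_3)\in\F^n$. Let $z_{i,a}$ be the disparity of
$y_1$ on class $(i,a)$, and write $z_i=(z_{i,a})_{a\in A}$ and
$V=\sum_i\|z_i\|^2$. Then $\|z_i\|^2\le m^2d/r$ and $V\le m^2d$. Define
$T(x)\in\Z^r$ by $T_i(x)=f_{z_i}(x)$. When the codeword assigned to
$(x,u,c)$ is added to $y$, the first part acquires disparity
$S(T(x),g(u))$. Call $x$ \emph{good} if this function of $u$ belongs to
$\cF$. We claim that the good points have density at least
$1/(2\Lambda)$.

Note that $\E_x\|T(x)\|^2=V$. If $V\le d/4$, then $\|T(x)\|^2\le d/2$ for
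at least half of the points $x$, and these are good by pairwise
independence and Chebyshev's inequality.

Suppose that $V>d/4$. Let $T'(x)$ retain those entries of $T(x)$ for
which $T_i(x)^2\le\Lambda\|z_i\|^2$, and let $T''(x)$ retain the others.
Lemma~\ref{lem:flat} gives $\E\|T''\|^2\le3V/\rho$, and so
$\E\|T'\|^2\ge(1-3/\rho)V$. To the latter expectation, the points with
$\|T'\|^2<V/4$ contribute at most $V/4$, and the points with
$\|T''\|^2>\rho^{-1/2}\|T'\|^2$ contribute at most $3\rho^{-1/2}V$. The
remaining points contribute at least $V/2$. Since $\|T'\|^2\le\Lambda V$
everywhere, they have density at least $1/(2\Lambda)$. At each of them,
\[
\|T'\|_\infty^2\le K^2d/r\le16K^2\|T'\|^2/r
\qquad\text{and}\qquad\|T'\|\le K\sqrt d .
\]
Thus~\eqref{eq:spread} holds, and the point is good by
Lemma~\ref{lem:gadget}. This proves the claim.

By~\eqref{eq:few}, some good $x$ satisfies $y_2+L_2(x)\notin U_2$ and
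$y_3+L_3(x)\notin U_3$. The first condition yields a $u$ for which the
first two parts together have disparity at most $4M$ in absolute value.
The second then yields a $c$ for which the whole word has disparity at
most $1$ in absolute value. As $n$ is even, this disparity is zero.
\end{proof}

It remains to prove the lemmas. Lemma~\ref{lem:gadget} is proved in
Appendix~\ref{app:gadget}.

\begin{proof}[Proof of Lemma~\ref{lem:double}]
Every function $F:\F^d\to[0,\infty)$ satisfies
$\E_v\E_yF(y)F(y+v)=(\E F)^2$. Choose a $v$ for which the inner
expectation is at most $(\E F)^2$, and repeat with the function
$F(y)F(y+v)$. After $j$ steps we obtain a linear map $L$ with
\[
\E_y\prod_{x\in\F^j}F(y+L(x))\le(\E F)^{2^j}.
\]
For (i), take the indicator $F=1_U$. For (ii), take $F=\exp(t\,1_U)$.
Then $\E F\le\exp(\ee^t\delta)$, so the product is at most
$2^d\exp(\ee^t\delta2^j)$ for every $y$.
\end{proof}

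\begin{proof}[Proof of Lemma~\ref{lem:hadamard}]
We use Tusn\'ady's inequality~\cite[Lemma~4]{BM}: a sum $\xi$ of $q$
independent uniform signs can be coupled with a standard normal variable
$Z$ so that $|\xi-\sqrt q\,Z|\le2+Z^2/4$.

For random $y$ we have $D(y+H(u))=\sum_a\xi_a\chi_a(u)$, where the $M$
variables $\xi_a$ are independent sums of $d/M$ signs. Couple them with
independent standard normal variables $Z_a$, and put
$G_u=\sqrt{d/M}\sum_aZ_a\chi_a(u)$. Outside an event of probability at
most $(4\ee^{-3})^{M/2}\le\ee^{-M/2}$ we have $\sum_aZ_a^2\le4M$, and
then $|D(y+H(u))-G_u|\le3M$ for all $u$.

By orthogonality, the $G_u$ are independent centered normal variables of
variance $d$. If $|b(u)|\le\sqrt d$, then
\[
\Prob\{|G_u+b(u)|\le M\}\ge\frac{2M\ee^{-2}}{\sqrt{2\pi d}}
\ge\frac{M}{10\sqrt d}.
\]
Independence over $u$ and a union bound over $\cF$ finish the proof.
\end{proof}

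\begin{proof}[Proof of Lemma~\ref{lem:ladder}]
We form a direct sum of blocks, starting from $\lambda_0=\lambda$. As
long as $\lambda_i$ exceeds a large absolute constant, let $M_i$ be the
smallest power of $2$ with $M_i^2\ge30\lambda_i\log\lambda_i$, and put
$\lambda_{i+1}=4M_i\le\lambda_i^{2/3}$. Block $i$ is the code of
Lemma~\ref{lem:hadamard} with $d=\lambda_i^2$ and $M=M_i$. Let $\cF$
consist of the integer constants in $[-\lambda_i,\lambda_i]$. Then,
outside a set of words of density at most $1/\lambda_i$, block $i$
reduces any disparity of absolute value at most $\lambda_i$ to one of
absolute value at most $\lambda_{i+1}$. When $\lambda_i$ no longer
exceeds the constant, we end with the block $\F^{\lambda_i}$, which
reduces the absolute value to at most $1$.

There are $O(\log\log n)$ blocks, of total length $O(\lambda^2)$. Since
$M_i=4M_i^2/\lambda_{i+1}=O(\log n)\cdot\lambda_i/\lambda_{i+1}$, the
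total dimension is at most $\log\lambda+O((\log\log n)^2)$. The
exceptional words have density at most $1/2$. By
Lemma~\ref{lem:double}(i), another $\lceil\log\log n\rceil$ generators
bring this density down to $1/n$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:flat}]
We use the restricted isometry theorem of Rudelson and
Vershynin~\cite{RV}, in the form of~\cite[Theorem~12.31]{FR}. There is an
absolute constant $c>0$ such that for independent random
$a_1,\dots,a_q\in\F^j$, with probability tending to $1$ as $j\to\infty$,
\[
\sum_{i=1}^q\Bigl(\sum_xv(x)\chi_{a_i}(x)\Bigr)^2\le\tfrac32\,q\|v\|^2
\]
for all $v:\F^j\to\R$ with at most $cq/j^4$ nonzero values.

Put $d_0=2^j/\rho$ and $q=2d_0$. The expected number of repetitions among
the $a_i$ is at most $4d_0/\rho$. Hence some outcome satisfies the
inequality and contains $d_0$ distinct elements; let these form $A$. A
matrix and its transpose have the same operator norm, so
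$\sum_{x\in X}f_z(x)^2\le3d_0\|z\|^2$ whenever $z\in\R^A$ and
$|X|\le cq/j^4$. This applies to $X=\{x:f_z(x)^2>\Lambda\|z\|^2\}$, which
has at most $2^j/\Lambda=d_0/\log^5n$ elements by Parseval's identity.
\end{proof}

\begin{remark}
The size of the saving is limited only by Lemma~\ref{lem:gadget}. If that
lemma held for all large $\ell$ with $\dim\cG$ and $\log r$ both
$O(\ell)$, then the same proof, with $\ell$ a small multiple of $\log n$,
would give a leading constant below $\frac32$. We have not been able to
prove such a version.
\end{remark}

\section{No small linear subspace is a balancing set}\label{sec:lower}

\begin{theorem}\label{thm:lower}
Let $\cC\subseteq\F^n$ be a linear balancing set of dimension $k$. Then
\[
k\ge\frac{12}{7\log5-6}\,\log n-O\bigl(\sqrt{\log n}\bigr).
\]
If a generator matrix of $\cC$ has $d$ distinct columns, then also
\[
k\ge\frac{3}{\log5}\,\log d-O\bigl(\sqrt{\log n}\bigr).
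\]
\end{theorem}

The two constants are $1.170\ldots$ and $1.292\ldots$\,. A random matrix
with $n$ columns and at least $\log n$ rows has $\Omega(n)$ distinct
columns with probability $1-o(1)$. It follows that a subspace spanned by
at most $1.29\log n$ random words is a balancing set only with
probability $o(1)$.

To find a coset with no balanced word, we prescribe the residues of all
its disparities modulo a large power of $2$. This is affordable because
the residues are described by polynomials of low degree, a fact familiar
from the theory of divisible codes~\cite{Ward}. Only a small fraction of
the codewords can then produce a zero, and we avoid these by a variant of
Bang's plank theorem~\cite{Bang}.

We need three lemmas. In this section $k$ is large, $N=2^k$, and
$P\lesssim Q$ means $P\le2^{O(\sqrt k)}Q$. Congruences between functions
are meant pointwise.

\begin{lemma}\label{lem:round}
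Let $s\ge1$ be an integer, and let $B\subseteq\F^k$ satisfy
$|B|\ge2k^64^s(5/4)^k$. There is a subset $B'\subseteq B$ with
$|B'|\ge|B|/2$ such that for all $w\in\Z^{B'}$ and
$p\in[\frac14,\frac34]^{B'}$, some $v\in\{0,1\}^{B'}$ satisfies
\[
f_v\equiv f_w\pmod{2^s}\qquad\text{and}\qquad
\|f_v-f_p\|_\infty\le k\sqrt{|B'|}.
\]
\end{lemma}

\begin{lemma}\label{lem:thin}
Let $s\ge1$ be an integer, let $B\subseteq\F^k$ have size $b\ge1$, and
write $c_x=(\chi_a(x))_{a\in B}$. Let $\tau:\F^k\to\Z$ be arbitrary, and
let $\beta:\F^k\to\R$ take at most $\omega$ values. There is a $w\in\Z^B$
for which the set of pairs
\[
\cP=\{(c_x,\beta(x)):f_w(x)\equiv\tau(x)\ (\mathrm{mod}\ 2^s)\}
\]
satisfies $|\cP|\le4N2^{-s}$ and, for every $x\in\F^k$,
\[
\sum_{(c,\gamma)\in\cP}\langle c,c_x\rangle^2
\lesssim(N2^{-s}/b+\omega)\,b^2 .
\]
\end{lemma}

\begin{lemma}\label{lem:plank}
Let $c_1,\dots,c_P\in\{\pm1\}^b$ satisfy
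$\sum_i\langle c_i,c_j\rangle^2\le\Delta b^2$ for every $j$, and let
$\gamma_1,\dots,\gamma_P$ be real. There is a $\zeta\in[-1,1]^b$ such
that for every $j$,
\[
|\langle c_j,\zeta\rangle+\gamma_j|\ge\frac{b}{80\ln(4b)\sqrt{P\Delta}}.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By~\eqref{eq:known} we have $k\ge\log n$, and we may assume that
$k\le1.3\log n$. Let $A\subseteq\F^k$ be the set of the $d$ distinct
columns of a generator matrix, and let $m_a$ be the multiplicity of
$a\in A$. Call $z\in\Z^A$ \emph{admissible} if $|z_a|\le m_a$ and
$z_a\equiv m_a\pmod2$ for all $a$. Such a $z$ lists the disparities of
some word $y$ on the classes of equal columns, and the values of $f_z$
are the disparities in $y+\cC$. Thus $f_z$ has a zero for every
admissible $z$.

We will use the following consequence of Hoeffding's inequality and a
union bound over $\F^k$: if $\eta$ has $q$ independent entries of mean
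zero in $[-1,1]$, then with positive probability
\begin{equation}\label{eq:hoeffding}
\|f_\eta\|_\infty\le k\sqrt q .
\end{equation}
In particular, any parities on $A$ are realized by some
$\eta\in\{0,\pm1\}^A$ with $\|f_\eta\|_\infty\le k\sqrt d$.

Fix an integer $m\ge1$, and write $B=B_m=\{a:m_a\ge m\}$ and $b=|B|$. For
every $v\in\{0,1\}^B$, extended by zeros, we can choose such an $\eta$ so
that $(m-1)v+\eta$ is admissible. Therefore
\begin{equation}\label{eq:margin}
(m-1)\min_x|f_v(x)|\le k\sqrt d\qquad\text{for all }v\in\{0,1\}^B .
\end{equation}
Assume for now that
\begin{equation}\label{eq:large}
b\ge8k^6(5/4)^k .
\end{equation}
Let $s\ge1$ be the largest integer allowed in Lemma~\ref{lem:round}, and
let $B'$ be the resulting subset. Then
$\sqrt b\,(4/5)^{k/2}\lesssim2^s\le\sqrt d$. We derive two inequalities.

\emph{First inequality.}
Fix $a\in B'$. Lemma~\ref{lem:round} provides $v\in\{0,1\}^{B'}$ with
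$f_v\equiv2^{s-1}\chi_a\pmod{2^s}$, so that $|f_v|\ge2^{s-1}$ everywhere.
By~\eqref{eq:margin}, $m2^s\le(2k+1)\sqrt d$, whence
\begin{equation}\label{eq:first}
m^2b\lesssim(5/4)^kd .
\end{equation}

\emph{Second inequality.}
Choose $\eta\in\{0,\pm1\}^{A\setminus B'}$ with $\eta_a\equiv m_a\pmod2$
and $\|f_\eta\|_\infty\le k\sqrt d$. Extend it to an admissible vector
$z^0$ by setting $z^0_a=m_a$ on $B'$. Since $n$ is even, the function
$\tau=-f_{z^0}/2$ is integer valued. Put $\lambda=3k\sqrt b$, and let
$\beta(x)$ be a multiple of $\lambda$ nearest to $f_\eta(x)$. Then
$\beta$ takes $O(\sqrt{d/b})$ values.

Apply Lemma~\ref{lem:thin} to $B'$, $\tau$, and $\beta$, obtaining $w$
and $\cP$, and write $Y=N2^{-s}$. Lemma~\ref{lem:plank}, scaled by $m/2$,
gives $\zeta\in[-m/2,m/2]^{B'}$ such that
\begin{equation}\label{eq:far}
|\langle c,\zeta\rangle+\gamma|\gtrsim
\frac{mb}{\sqrt{Y\bigl(Y/b+\sqrt{d/b}\bigr)}}
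\qquad\text{for all }(c,\gamma)\in\cP .
\end{equation}

We round $\zeta$ in two steps. For $a\in B'$, consider the set of numbers
\[
-m_a+2(u_a+p_a),\qquad u_a\in\{0,\dots,m_a-1\},\quad
p_a\in[\tfrac14,\tfrac34].
\]
It contains $\pm(m_a-\frac12)$, and its gaps have length $1$. Move each
$\zeta_a$ that lies in a gap to one of the two ends of that gap,
independently and without bias. By~\eqref{eq:hoeffding}, some outcome
changes $f_\zeta$ by at most $k\sqrt b$ at every point. This outcome
defines vectors $u$ and $p$. Next, Lemma~\ref{lem:round} gives
$v\in\{0,1\}^{B'}$ with $\|f_v-f_p\|_\infty\le k\sqrt b$ and
$f_v\equiv f_{w'}\pmod{2^s}$, where $w'_a=w_a+m_a-u_a$. Let
$z_a=-m_a+2(u_a+v_a)$ on $B'$, and $z_a=\eta_a$ elsewhere. Then $z$ is
admissible, and
\[
f_z\equiv2(f_w-\tau)\pmod{2^{s+1}},\qquad
\|f_z-f_\zeta-f_\eta\|_\infty\le\lambda .
\]
Let $x$ be a zero of $f_z$. The congruence shows that
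$(c_x,\beta(x))\in\cP$, and the norm bound shows that
$|\langle c_x,\zeta\rangle+\beta(x)|\le2\lambda$. Comparing
with~\eqref{eq:far} and using $Y\lesssim5^{k/2}/\sqrt b$, we obtain
\begin{equation}\label{eq:second}
(mb)^2\lesssim Y^2+Y\sqrt{db}\lesssim5^k/b+5^{k/2}\sqrt d .
\end{equation}

\emph{Choice of $m$.}
Since $n=\sum_{m=1}^n|B_m|$, some $m$ satisfies $mb\ge n/(1+\ln n)$.
Taking $v$ to be a unit vector in~\eqref{eq:margin} gives
$m\lesssim\sqrt n$, and so $b\gtrsim\sqrt n$. As $(5/4)^k\le n^{0.42}$,
condition~\eqref{eq:large} holds for this $m$, and hence also for $m=1$.

For $m=1$ we have $b=d$, and~\eqref{eq:second} yields $d\lesssim5^{k/3}$.
This is the second assertion of the theorem. For the $m$ chosen above,
\eqref{eq:first} now gives $n^2/b\lesssim(5/4)^k5^{k/3}$. Substitution
into~\eqref{eq:second} leads to
\[
n^2\lesssim5^{7k/3}4^{-k}/n^2+5^{2k/3}.
\]
Whichever term is larger, we conclude that $n^4\lesssim5^{7k/3}4^{-k}$,
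which is the first assertion.
\end{proof}

Lemma~\ref{lem:round} is proved in Appendix~\ref{app:round}. We prove the
other two here.

\begin{proof}[Proof of Lemma~\ref{lem:thin}]
Choose $w$ at random modulo $2^s$, and let $X$ be the set of points at
which $f_w\equiv\tau$. Suppose that $c_{x_1},\dots,c_{x_i}$ are linearly
independent over $\R$. They contain a nonsingular $i\times i$ submatrix,
whose determinant is at most $i!$ in absolute value. By the Smith normal
form, its kernel modulo $2^s$ has at most $i!$ elements. Conditioning on
the other entries of $w$, we get
\[
\Prob\{x_1,\dots,x_i\in X\}\le i!\,2^{-si}.
\]
In particular, $|\cP|\le|X|\le4N2^{-s}$ with probability at least $3/4$.

Fix $x$, and put $q=\lceil\sqrt k\,\rceil$ and
$\Delta_x=\sum_{(c,\gamma)\in\cP}\langle c,c_x\rangle^2/b^2$. Each
summand is at most $1$. Expand $\Delta_x^q$ as a sum over $q$-tuples from
$\cP$, and in each tuple select positions whose vectors form a basis of
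the span of all its vectors. A real subspace of dimension at most $q$
contains at most $2^q$ sign vectors. Hence, once the selected entries are
given, each other entry has at most $2^q\omega$ possible values. Also,
$\sum_{x'}\langle c_{x'},c_x\rangle^2/b^2=N/b$ by Parseval's identity.
Thus
\[
\E\Delta_x^q\le\sum_{i=1}^q\binom qi(2^q\omega)^{q-i}\,i!\,(N2^{-s}/b)^i
\le\bigl(q2^q(N2^{-s}/b+\omega)\bigr)^q .
\]
By Markov's inequality, with probability at least $3/4$ every $x$
satisfies $\Delta_x\le(4N)^{1/q}q2^q(N2^{-s}/b+\omega)$. Finally,
$(4N)^{1/q}q2^q=2^{O(\sqrt k)}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:plank}]
As in the proofs of plank theorems in~\cite{Bang,OM,Zhao}, we take an
extremal point of a suitable function. Put $\alpha=\ln(4b)$,
$\sigma=b\sqrt{\Delta/P}/\alpha$, and $t=1/(20\Delta)$, and note that
$\Delta\ge1$. Let $\zeta\in\R^b$ minimize
\[
\Phi(\zeta)=\sum_{i=1}^P\ee^{-|s_i|}+\frac Pb\sum_a\cosh(\alpha\zeta_a),
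\qquad s_i=\frac{\langle c_i,\zeta\rangle+\gamma_i}{\sigma}.
\]
Since $\Phi(0)\le2P$, we have $\sum_a\cosh(\alpha\zeta_a)\le2b$, and so
$\zeta\in[-1,1]^b$.

Suppose that $|s_j|\le t/4$ for some $j$. Let $h=t\sigma c_j/b$, and
consider $\Phi(\zeta+h)+\Phi(\zeta-h)-2\Phi(\zeta)$. Adding $h$ changes
$s_i$ by $t\langle c_i,c_j\rangle/b$. The term $i=j$ contributes at most
$2\ee^{-3t/4}-2\ee^{-t/4}\le-t/2$. For real $s$ and $|u|\le1$ we have
\[
\ee^{-|s+u|}+\ee^{-|s-u|}-2\ee^{-|s|}\le2(\cosh u-1)\le2u^2,
\]
so the terms $i\ne j$ contribute at most $2t^2\Delta$ in total. The
second sum in $\Phi$ contributes at most
$4P(\cosh(\alpha t\sigma/b)-1)\le4t^2\Delta$. The total is at most
$-t/2+6t^2\Delta<0$, contradicting minimality. Hence
$|\langle c_j,\zeta\rangle+\gamma_j|>t\sigma/4$ for all $j$, as required.
\end{proof}

Two questions remain open. One is to find the limit of $k^*(n)/\log n$,
if it exists; it lies between $1.17$ and $\frac32$. The other is whether
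$\frac32$ is the exact threshold constant for random subspaces, where the
range left is from $1.29$ to $\frac32$.

\appendix
\section*{Appendices}

\section{Proof of Lemma~\ref{lem:gadget}}\label{app:gadget}

We bound the characteristic function of $S(T,g)$. Gopalan, Kane, and
Meka~\cite{GKM} construct small sample spaces with a similar aim, but
theirs are not linear codes.

\emph{The code.}
Put $J=400\ell$, $R=32\ell$, $h=\lceil\ell^{5/2}\rceil$, and $p=400h$.
Index the coordinates by
\[
I=\{1,\dots,R\}^J\times\{1,\dots,h\}^J,
\]
so that $\rho\le r=|I|=2^{O(\ell\log\ell)}$. An index has $J$
\emph{short} digits and $J$ \emph{long} digits. A \emph{slice} is the set
of indices with a given value of a given digit; it is short or long
according to the digit.

Take a linear code of length $r$ and dimension $O(p\log r)$ in which any
$p$ coordinates are uniform and independent, such as a punctured dual BCH
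code~\cite{MS}. Let $\cW$ be spanned by this code and the indicator words
of the long slices. Let $\cG$ be spanned by all words that agree with a
word of $\cW$ on one short slice and vanish elsewhere. Then
$\cW\subseteq\cG$, the coordinates of both codes are uniform and $p$-wise
independent, and
\[
\dim\cG\le JR\bigl(Jh+O(p\log r)\bigr)=O(\ell^{11/2}\log\ell).
\]

Let $g$ be random in either code, and let $\xi\in\R^I$ satisfy
$\|\xi\|^2\le4h=p/100$. The first $p$ moments of $S(\xi,g)$ are the same
as for independent signs, and $\E S(\xi,g)^p\le p^{p/2}\|\xi\|^p$.
Taylor's theorem therefore gives
\begin{equation}\label{eq:taylor}
\Bigl|\E\,\ee^{\ii S(\xi,g)}-\prod_i\cos\xi_i\Bigr|
\le\frac{2p^{p/2}\|\xi\|^p}{p!}\le2(\ee/10)^p\le2^{-p}.
\end{equation}

\emph{Splitting a box.}
Normalize $T$ so that $\|T'\|=1$. A \emph{box of depth $t$} is a subset
$B\subseteq I$ obtained by fixing $t\le\ell$ digits. Write $T_B$ for the
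restriction of $T$ to $B$, extended by zeros, and put $v(B)=\|T'_B\|^2$
and $v''(B)=\|T''_B\|^2$. Call $B$ \emph{regular} if
\[
v(B)\ge2^{-t}|B|/r\qquad\text{and}\qquad v''(B)\le8^t\rho^{-1/2}v(B).
\]
By~\eqref{eq:spread}, the box $I$ is regular, and every regular box
satisfies
\begin{equation}\label{eq:density}
(T'_i)^2/v(B)\le\rho^{15}/|B|\qquad(i\in B).
\end{equation}

Let $B$ be regular of depth $t<\ell$, and let $q\in\{R,h\}$. We claim
that some free digit with $q$ values splits $B$ into boxes $B'$, at least
$q/4$ of which are regular and satisfy
\begin{equation}\label{eq:split}
v(B)/(2q)\le v(B')\le2v(B)/q .
\end{equation}
Indeed, by~\eqref{eq:density} the probability distribution
$(T'_i)^2/v(B)$ on $B$ has relative entropy at most $15\ell\ln2$ with
respect to the uniform one. At least $399\ell$ digits of the required
kind are free. By subadditivity of entropy, the marginal of one of them
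has relative entropy at most $1/32$. By Pinsker's inequality, its
$\ell_1$ distance from uniform is at most $1/4$. Hence~\eqref{eq:split}
fails for at most $q/2$ of the boxes. At most $q/4$ of the boxes have
$v''(B')>4v''(B)/q$. All the other boxes are regular, which proves the
claim.

\emph{A weak bound for $\cW$.}
Put $\Gamma=\ell^{1/4}/2$. Let $B$ be regular of depth $t$, and let
$u\ge0$ be an integer with $t+u\le\ell/6$. We show by induction on $u$
that
\begin{equation}\label{eq:weak}
4\le\theta^2v(B)\le2h\Gamma^u\quad\Longrightarrow\quad
\bigl|\E_{w\in\cW}\,\ee^{\ii\theta S(T_B,w)}\bigr|
\le\frac14+\frac u\ell .
\end{equation}
Suppose first that $\theta^2v(B)\le2h$; this includes the case $u=0$.
Since $t\le\ell/6$, we have $v''(B)\le v(B)$, so~\eqref{eq:taylor}
applies to $\theta T_B$. By~\eqref{eq:density} and $|B|\ge2^J$, we have
$|\theta T'_i|\le1$ on $B$. The expectation is therefore at most
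$\exp(-\theta^2v(B)/2)+2^{-p}\le1/4$ in absolute value.

Suppose now that $\theta^2v(B)>2h$. Split $B$ along a long digit as
above, and select $4\ell^2\le h/4$ regular boxes $B'$
satisfying~\eqref{eq:split}. Adding a random combination of the slices of
this digit does not change the distribution of $w$. Averaging over the
combination, and then using the arithmetic--geometric mean inequality, we
get
\[
\bigl|\E_w\ee^{\ii\theta S(T_B,w)}\bigr|
\le\E_w\prod_{B'}\bigl|\cos\theta S(T_{B'},w)\bigr|
\le\max_{B'}\E_w\cos^{4\ell^2}\theta S(T_{B'},w).
\]
The last expectation equals $\E_\nu\E_w\ee^{\ii\nu\theta S(T_{B'},w)}$,
where $\nu$ is a sum of $4\ell^2$ independent signs. Each of the events
$\nu=0$ and $|\nu|>\ell^{9/8}$ has probability at most $1/(2\ell)$. For
the other values we have $2\le|\nu|\le\ell^{9/8}$, and~\eqref{eq:split}
gives
\[
4\le(\nu\theta)^2v(B')\le\theta^2v(B)/\Gamma .
\]
The induction hypothesis applies to these values, and~\eqref{eq:weak}
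follows.

\emph{A strong bound for $\cG$.}
Let $\phi(\theta)=\E_{g\in\cG}\cos\theta S(T,g)$, and suppose that
$\sqrt h\le|\theta|\le\rho^{15}$. Split $I$ along a short digit. At least
$R/4=8\ell$ of the resulting slices $B$ are regular and satisfy
$4\le\theta^2v(B)\le\rho^{30}$. For these, \eqref{eq:weak} applies with
$u=\lceil30\ell/\log\Gamma\rceil=o(\ell)$ and gives a bound of at most
$1/2$.

The code $\cG$ contains the direct sum of the restrictions of $\cW$ to
the $R$ slices. On each coset of this subcode, the mean of
$\ee^{\ii\theta S(T,g)}$ is a product over the slices. The choice of
coset only changes signs in $T$, which does not affect regularity. Hence
$|\phi(\theta)|\le2^{-8\ell}=\rho^{-8}$.

For $|\theta|\le\sqrt h$, all entries of $\theta T$ are at most $1$ in
absolute value, and $\|T\|^2\le3/2$. So~\eqref{eq:taylor} gives
$\phi(\theta)\ge-2^{-p}\ge-\rho^{-8}$. For $|\theta|\le1$ we also have
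$\phi(\theta)\ge1-\theta^2\|T\|^2/2\ge1/4$.

\emph{Conclusion.}
We have $\max(0,1-K|s|)=\int\mu(\theta)\cos(\theta s)\,d\theta$ for the
probability density
\[
\mu(\theta)=\frac1{2\pi K}
\Bigl(\frac{\sin(\theta/2K)}{\theta/2K}\Bigr)^2 .
\]
This density is at least $1/(7K)$ on $[-1,1]$, and its mass outside
$[-\rho^{15},\rho^{15}]$ is at most $2K\rho^{-15}\le2\rho^{-8}$.
Therefore
\[
\Prob\{|S(T,g)|\le1/K\}\ge\int\mu(\theta)\phi(\theta)\,d\theta
\ge\frac1{14K}-3\rho^{-8}\ge\frac1{20K}.
\]
This proves the lemma.\qed

\section{Proof of Lemma~\ref{lem:round}}\label{app:round}

We puncture a dual group until it has few short elements, and then apply
Fourier inversion. The puncturing and counting steps adapt the codeword
counting bound of Khanna, Putterman, and Sudan~\cite{KPS} to groups of
exponent $2^s$. The use of Fourier inversion to prove existence is in the
spirit of~\cite{KLP}. Note that $s\le k/2$, since $|B|\le2^k$.

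\emph{Puncturing.}
For $B'\subseteq B$ and $0\le j\le s$, let $\cL_j(B')$ be the subgroup of
$(\R/\Z)^{B'}$ generated by the vectors $(2^{-j}\chi_a(x))_{a\in B'}$,
$x\in\F^k$. Then $\cL_0=\{0\}$ and $2\cL_j=\cL_{j-1}$. The identity
$\chi_a(x)=\prod_i(1-2a_ix_i)$ shows that, modulo $2^j$, each function
$a\mapsto\chi_a(x)$ is a multilinear integer polynomial of degree less
than $j$. Hence
\[
\log|\cL_j(B')|\le j\sum_{i<j}\binom ki
\le k\sum_{i=0}^k\binom ki4^{j-i}=k4^j(5/4)^k .
\]
Put $W_j=k^44^{s-j}$, and choose $B'\subseteq B$ to maximize
\[
|B'|-\sum_{j=1}^sW_j\log|\cL_j(B')| .
\]
The value at $B$ is at least $|B|/2$, so $|B'|\ge|B|/2$. Write
$\cL_j=\cL_j(B')$. Deleting the support of a subgroup $H\le\cL_j$ divides
$|\cL_j|$ by at least $|H|$ and enlarges none of the other groups. By
maximality,
\begin{equation}\label{eq:support}
|\operatorname{supp}H|\ge W_j\log|H|\qquad(H\le\cL_j,\ 1\le j\le s).
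\end{equation}

\emph{Counting short elements.}
The elements of $\cL_j$ with entries in $\{0,\frac12\}$ form a binary
linear code $E_j$ of dimension at most $N$. Fix an integer $\alpha\ge1$,
and call a word of $E_j$ \emph{light} if its Hamming weight is at most
$\alpha W_j$. Let $\nu_i$ be the largest number of light words in a
subcode of dimension $i$. For $i\le\alpha$ we have $\nu_i\le2^\alpha$.
For $i>\alpha$, \eqref{eq:support} shows that some coordinate in the
support of the subcode vanishes in at least a fraction $1-\alpha/i$ of
its light words. So $(1-\alpha/i)\nu_i\le\nu_{i-1}$, and
$\nu_i\le2^\alpha\binom i\alpha$. Thus $E_j$ has at most $(2N)^\alpha$
light words.

For $\xi\in(\R/\Z)^{B'}$, let $|\xi|$ be its Euclidean distance from $0$
in the torus. Consider the elements $\xi\in\cL_s$ with
$|\xi|^2\le\alpha k^4/16$. Their multiples $\xi^{(j)}=2^{s-j}\xi\in\cL_j$
satisfy $|\xi^{(j)}|^2\le\alpha W_j/16$. Once $\xi^{(j-1)}$ is given, two
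possible values of $\xi^{(j)}$ differ by an element of $E_j$ of squared
length at most $\alpha W_j/4$, that is, by a light word. Hence the number
of such $\xi$ is at most $(2N)^{\alpha s}\le2^{\alpha k^2}$.

If $\xi\in\cL_s$ is nonzero, then the nonzero multiple $\xi^{(j)}$ with
the smallest $j$ lies in $E_j$, and it has weight at least $W_j$
by~\eqref{eq:support}. So $|\xi|^2\ge k^4/4$. It follows that
\begin{equation}\label{eq:theta}
\sum_{0\ne\xi\in\cL_s}\ee^{-|\xi|^2}
\le\sum_{\alpha\ge4}2^{\alpha k^2}\ee^{-(\alpha-1)k^4/16}\le\frac13 .
\end{equation}

\emph{Rounding.}
Let $v\in\{0,1\}^{B'}$ have independent entries with means in
$[\frac15,\frac45]$, and let $\Omega$ be the event
$f_v\equiv f_w\pmod{2^s}$. The indicator of $\Omega$ equals
$\E_{\xi\in\cL_s}\ee^{2\pi\ii\,\xi\cdot(v-w)}$. Moreover,
\[
\bigl|\E_v\ee^{2\pi\ii\,\xi\cdot v}\bigr|
\le\prod_a\bigl(1-\tfrac{16}{25}\sin^2\pi\xi_a\bigr)^{1/2}
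\le\ee^{-|\xi|^2}.
\]
By~\eqref{eq:theta}, for every such choice of means,
\begin{equation}\label{eq:uniform}
\tfrac23\le|\cL_s|\cdot\Prob\{\Omega\}\le\tfrac43 .
\end{equation}

Now let the means be $p_a$. Fix $x$ and a sign, and put
$Z=\pm(f_v(x)-f_p(x))/\sqrt{|B'|}$. Reweighting the distribution of $v$
by $\ee^Z$ gives another product distribution with means in
$[\frac15,\frac45]$. Applying~\eqref{eq:uniform} to both distributions,
and then Hoeffding's lemma, we get
\[
\E\{\ee^Z\mid\Omega\}\le2\,\E\,\ee^Z\le2\ee^{1/8}.
\]
By Markov's inequality and a union bound over $x$ and the sign, the
conditional probability that $\|f_v-f_p\|_\infty>k\sqrt{|B'|}$ is at most
$4\ee^{1/8}2^k\ee^{-k}<1$. So some $v\in\Omega$ has both required
properties.\qed

\begin{thebibliography}{99}
\bibitem{ABCO}
N. Alon, E.E. Bergmann, D. Coppersmith, A.M. Odlyzko,
\textsl{Balancing sets of vectors,}
\textit{IEEE Trans.\ Inform.\ Theory,} 34 (1988), 128--130.
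\bibitem{Bang}
T. Bang, \textsl{A solution of the ``plank problem,''}
\textit{Proc.\ Amer.\ Math.\ Soc.,} 2 (1951), 990--993.
\bibitem{Bazzi}
L. Bazzi, \textsl{Weight distribution of cosets of small codes with good
dual properties,} arXiv:1408.5681.
\bibitem{BM}
J. Bretagnolle, P. Massart,
\textsl{Hungarian constructions from the nonasymptotic viewpoint,}
\textit{Ann.\ Probab.,} 17 (1989), 239--256.
\bibitem{DP}
P. Delsarte, P. Piret, \textsl{Do most binary linear codes achieve the
Goblick bound on the covering radius?,}
\textit{IEEE Trans.\ Inform.\ Theory,} 32 (1986), 826--828.
\bibitem{Doron}
D. Doron, T. Leonov, J. Mosheiff, H. Navas, N. Resch, J. Ribeiro,
\textsl{Discrepancy for random linear codes,} arXiv:2606.24471.
\bibitem{FR}
S. Foucart, H. Rauhut,
\textit{A Mathematical Introduction to Compressive Sensing,}
Birkh\"auser, New York, 2013.
\bibitem{Goblick}
T.J. Goblick, Jr., \textit{Coding for a discrete information source with
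a distortion measure,} Ph.D. dissertation, MIT, 1962.
\bibitem{GKM}
P. Gopalan, D.M. Kane, R. Meka,
\textsl{Pseudorandomness via the discrete Fourier transform,}
\textit{SIAM J. Comput.,} 47 (2018), 2451--2487.
\bibitem{GHSZ}
V. Guruswami, J. H{\aa}stad, M. Sudan, D. Zuckerman,
\textsl{Combinatorial bounds for list decoding,}
\textit{IEEE Trans.\ Inform.\ Theory,} 48 (2002), 1021--1034.
\bibitem{KPS}
S. Khanna, A. Putterman, M. Sudan,
\textsl{Code sparsification and its applications,} arXiv:2311.00788.
\bibitem{Knuth}
D.E. Knuth, \textsl{Efficient balanced codes,}
\textit{IEEE Trans.\ Inform.\ Theory,} 32 (1986), 51--53.
\bibitem{KLP}
G. Kuperberg, S. Lovett, R. Peled,
\textsl{Probabilistic existence of regular combinatorial structures,}
\textit{Geom.\ Funct.\ Anal.,} 27 (2017), 919--972.
\bibitem{MS}
F.J. MacWilliams, N.J.A. Sloane,
\textit{The Theory of Error-Correcting Codes,}
North-Holland, Amsterdam, 1977.
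\bibitem{MRV}
A. Mazumdar, R.M. Roth, P.O. Vontobel,
\textsl{On linear balancing sets,} arXiv:0901.3170.
\bibitem{OM}
O. Ortega-Moreno, \textsl{An optimal plank theorem,}
\textit{Proc.\ Amer.\ Math.\ Soc.,} 149 (2021), 1225--1237.
\bibitem{RV}
M. Rudelson, R. Vershynin,
\textsl{On sparse reconstruction from Fourier and Gaussian measurements,}
\textit{Comm.\ Pure Appl.\ Math.,} 61 (2008), 1025--1045.
\bibitem{Ward}
H.N. Ward, \textsl{Weight polarization and divisibility,}
\textit{Disc.\ Math.,} 83 (1990), 315--326.
\bibitem{Zhao}
Y. Zhao, \textsl{Exploring a planet, revisited,}
\textit{Amer.\ Math.\ Monthly,} 129 (2022), 678--680.
\end{thebibliography}
\end{document}
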